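\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Supp}{Supp}
\newcommand{\sys}{\mathcal S}
\newcommand{\wN}{\widetilde N}

\title[Special matchings in lower Bruhat intervals]{A short proof of the characterization of special matchings in lower Bruhat intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05E16 (primary), 20F55 (secondary)}
\keywords{Bruhat order, Coxeter group, special matching, parabolic double coset}

\begin{document}

\begin{abstract}
Caselli and Marietti described the special matchings of the lower Bruhat intervals of an arbitrary Coxeter group in terms of self-dual systems. We prove their theorem directly from textbook properties of Coxeter groups, without any earlier classification and without an analysis of groups of rank three.
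\end{abstract}

\maketitle

\section{Introduction}

Special matchings were introduced by Brenti \cite{Bre} as an order-theoretic substitute for multiplication by a Coxeter generator. Their best known application is the combinatorial invariance of the Kazhdan--Lusztig polynomials of lower Bruhat intervals $[e,w]$ (see \cite{Bre}, \cite{dC}, \cite{BCM}, \cite{Del}, and \cite{Mar} for the parabolic case). More recently, they have been studied on arbitrary intervals of the symmetric group \cite{CM3}, \cite{CM4}.

For lower intervals, special matchings are classified in every Coxeter group. By the main theorem of \cite{CM2}, each of them has the form $abc\mapsto aN(b)c$, where $N$ is a matching of an interval in a parabolic subgroup of rank at most two, and $a$ and $c$ lie in suitable parabolic subgroups. The known proof runs through three papers. A formula for a given special matching is obtained in \cite{BCM}, from the absence of $K_{3,2}$ configurations in Bruhat order and a study of Coxeter systems of rank three. Further subwords are excluded in \cite{CM1}, which leads to a classification by left and right systems. Finally, \cite{CM2} replaces these by a single self-dual notion, and shows by an analysis of braid moves that the formula does not depend on the factorization.

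The aim of this paper is to prove the whole theorem from scratch, by two short arguments. To pass from a system to a matching, we extend $N$ equivariantly to a union of parabolic double cosets. Independence of the factorization then has to be checked only on the generators of a stabilizer (Proposition~\ref{extension}). To pass from a matching to a system, we find a descent whose multiplication matching commutes with the given one, remove it, and use induction (Theorem~\ref{key}). In \cite{BCM} and \cite{CM2}, the existence of such a descent is a consequence of the structure theory. Here it comes first, and the structure is deduced from it.

Lemmas~\ref{lifting}, \ref{rigid} and~\ref{obstruction} are known facts or small variations on them. We give their sources where they appear, and we include their proofs. The only results quoted without proof are the general properties of Coxeter groups listed at the beginning of Section~\ref{background}.

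\section{Statements of main results}\label{statements}

Throughout, $(W,S)$ is an arbitrary Coxeter system. We write $u\cdot v$ for the product $uv$ to indicate that $\ell(uv)=\ell(u)+\ell(v)$, and similarly for more factors. For $w\in W$, $H\subseteq S$ and $s\in S$, put
\[
\Supp(w)=\{r\in S\colon r\le w\},\qquad C_s=\{r\in S\colon rs=sr\},
\]
let $\Supp_H(w)=\Supp(w)\cap H$, and let $w_0(H)$ be the maximum of $[e,w]\cap W_H$. The remaining notation is standard and is recalled in Section~\ref{background}.

The next two definitions come from \cite{CM2}. When we say that a matching $N$ of $[e,w_0(H)]$ \emph{commutes with $\lambda_\alpha$}, we mean that $\alpha$ is a left descent of $w_0(H)$ and that $N(\alpha b)=\alpha N(b)$ for all $b\le w_0(H)$. The same convention applies to $\rho_\beta$ on the right.

\begin{defi}\label{system}
Let $H\subseteq S$ have one or two elements, let $N$ be a matching of $[e,w_0(H)]$, put $s=N(e)$, and let $C_s\subseteq J\subseteq S$. Set $K=(S\setminus J)\cup C_s$. The triple $\sys=(J,H,N)$ is a \emph{system} for $w$ if the following hold.
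\begin{itemize}
\item[(S0)] $N$ is a multiplication matching exactly when $|H|=1$.
\item[(S1)] $w^J\in W_K$ or, equivalently, ${}^Kw\in W_J$.
\item[(S2)] Each of the sets $\Supp_H((w^J)^H)$ and $\Supp_H({}^H({}^Kw))$ has at most one element. The matching $N$ commutes with $\lambda_\alpha$ for $\alpha$ in the first set, and with $\rho_\beta$ for $\beta$ in the second.
\end{itemize}
\end{defi}

\begin{defi}
Given a system $\sys=(J,H,N)$ for $w$, a factorization $u=a\cdot b\cdot c$ is an \emph{$\sys$-factorization} if
\begin{itemize}
\item $a\in W_K\cap W^H$, $b\in W_H$ and $c\in W_J\cap{}^HW$;
\item each of $\Supp_H(a)$ and $\Supp_H(c)$ has at most one element;
\item $N$ commutes with $\lambda_\alpha$ for $\alpha\in\Supp_H(a)$, and with $\rho_\beta$ for $\beta\in\Supp_H(c)$.
\end{itemize}
\end{defi}

\begin{thm}[Caselli--Marietti \cite{CM2}]\label{main}
Let $w\in W$.
\begin{enumerate}
\item Let $\sys=(J,H,N)$ be a system for $w$. Every $u\le w$ has an $\sys$-factorization $u=a\cdot b\cdot c$. The lengths add in the product
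\[
M_\sys(u)=a\cdot N(b)\cdot c,
\]
and this element is the same for all $\sys$-factorizations of $u$.
\item Every special matching of $w$ equals $M_\sys$ for some system $\sys$ for $w$.
\item If $\sys$ is a system for $w$ and $M_\sys(w)\lhd w$, then $M_\sys$ is a special matching of $w$.
\item If $\sys$ is a system for $w$ and $w=a\cdot b\cdot c$ is an $\sys$-factorization, then
\[
M_\sys(a'b'c')=a'M_\sys(b')c'\qquad\text{for all $a'\le a$, $b'\le b$, $c'\le c$.}
\]
\item Let $SM_w$ consist of the systems $\sys=(J,H,N)$ for $w$ with $M_\sys(w)\lhd w$ and
\begin{equation}\label{normal}
M_\sys(r)=sr\iff r\in J\qquad\text{for all $r\in\Supp(w)$.}
\end{equation}
Then $\{M_\sys\colon \sys\in SM_w\}$ is the set of all special matchings of $w$. Two members of $SM_w$ give the same matching if and only if they have the same $H$, the same $N$ and the same $J\cap\Supp(w)$.
\end{enumerate}
\end{thm}

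In (4), the lengths of $a'$, $b'$ and $c'$ need not add. In \cite{CM2}, condition \eqref{normal} is written for all $r\in S$. This makes no difference: the extension of $M_\sys$ in Proposition~\ref{extension} is defined on all of $S$, and it satisfies the condition for every $r\notin H$. Generators outside $\Supp(w)$ have no effect on $[e,w]$, and when $\Supp(w)=S$ part (5) gives a bijection between $SM_w$ and the special matchings of $w$.

\section{Notation, definitions and background}\label{background}

Our reference for Coxeter groups is \cite{BB}. We write $\le$ for Bruhat order, which is graded by the length $\ell$, and $\lhd$ for its covering relation. The sets of left and right descents of $u$ are $D_L(u)$ and $D_R(u)$. For $J\subseteq S$, the subgroup generated by $J$ is $W_J$, and $W^J$ (respectively, ${}^JW$) is the set of elements with no right (respectively, left) descent in $J$. Each $u\in W$ factors uniquely as $u=u^J\cdot u_J$ and as $u={}_Ju\cdot{}^Ju$, with $u^J\in W^J$, ${}^Ju\in{}^JW$ and $u_J,{}_Ju\in W_J$.

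Inversion exchanges left and right, so every statement below has a mirror image, which we use freely. We also use the following facts, often without comment (see \cite[Chapter~2]{BB}, and \cite[Lemma~7]{Hom} for the existence of $w_0(H)$).
\begin{itemize}
\item \emph{Subword Property.} If $u=a\cdot b$, then $[e,u]=\{a'b'\colon a'\le a,\ b'\le b\}$, and every element of $[e,u]$ can be written as $a'\cdot b'$ with $a'\le a$ and $b'\le b$.
\item \emph{Lifting Property.} If $r\in D_L(y)$ and $u\le y$, then $ru\le y$. If moreover $r\notin D_L(u)$, then $u\le ry$.
\item The maps $u\mapsto u^J$ and $u\mapsto{}^Ju$ preserve Bruhat order.
\item An interval of length two has exactly two middle elements.
\item If $|H|\le2$ and $u,v\in W_H$ satisfy $\ell(u)<\ell(v)$, then $u<v$.
\end{itemize}

We also need the standard description of parabolic double cosets (see \cite[\S2.3]{AB}). Its last assertion is usually attributed to Kilmoyer.

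\begin{pro}\label{double}
Let $L,R\subseteq S$. A double coset $W_LuW_R$ has a unique element $g$ of minimal length, and each of its elements has the form $a\cdot g\cdot c$ with $a\in W_L$ and $c\in W_R$. The group $W_L\cap gW_Rg^{-1}$ is generated by $L\cap gRg^{-1}$.
\end{pro}

Let $I$ be a lower order ideal of $W$. A \emph{matching} of $I$ is an involution $M$ of $I$ such that each $u\in I$ satisfies $u\lhd M(u)$ or $M(u)\lhd u$. We say that $u$ \emph{rises} in the first case and \emph{falls} in the second. The matching is \emph{special} if $M(u)\le M(v)$ whenever $u\lhd v$ and $M(u)\ne v$. A matching of $w$ means a matching of $[e,w]$. The \emph{multiplication matchings} of $w$ are the maps $\lambda_r(u)=ru$ for $r\in D_L(w)$ and $\rho_r(u)=ur$ for $r\in D_R(w)$. They are special by the Lifting Property.

Parts (1)--(3) of the next lemma are well known (see \cite{Bre}, \cite{BCM}), and its last assertion is a form of the criterion in \cite[Proposition~3.1]{CM1}.

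\begin{lem}\label{lifting}
Let $M$ be a special matching of $I$, and let $u,v,y\in I$.
\begin{enumerate}
\item If $u$ rises and $u\lhd v\ne M(u)$, then $v$ rises and $M(u)\lhd M(v)$.
\item If $y$ falls and $u\le y$, then $M(u)\le y$. If moreover $u$ rises, then $u\le M(y)$. Hence $[e,y]=[e,M(y)]\cup M([e,M(y)])$.
\item If $M(e)\in H\subseteq S$, then $I\cap W_H$ is stable under $M$.
\end{enumerate}
Conversely, a matching $M$ of $I$ is special if $[e,y]$ is stable under $M$ for every falling $y$.
\end{lem}

\begin{proof}
(1). We have $M(u)<M(v)$ and $\ell(M(u))=\ell(v)$.

(2). We use induction on $\ell(y)$, and may assume $u\notin\{y,M(y)\}$. Since intervals of length two have two middle elements, $u\le z\lhd y$ for some $z\ne M(y)$. Then $M(z)<M(y)$, so $z$ falls, and the statement for $z$ implies the statement for $y$.

(3). It is enough to consider a rising $u\in W_H$. A generator $r\le M(u)$ other than $M(e)$ rises, so $r\le u$ by (2).

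For the converse, let $u\lhd v\ne M(u)$. If $v$ rises, then $u\le M(v)$ and $M(v)$ falls, so $M(u)\le M(v)$. If $v$ falls, the stability of $[e,v]$ shows that every $z\lhd v$ other than $M(v)$ falls. In particular, $u$ falls. Let $z\ne u$ be the other middle element of $[M(u),v]$. The interval $[e,z]$ contains $M(u)$ but not $u$, so $z$ does not fall. Hence $z=M(v)$, and $M(u)\le M(v)$.
\end{proof}

\section{Preliminary results}

We first construct the matching of a system. Let $(J,H,N)$ be a triple as in Definition~\ref{system} that satisfies (S0). Put $B=[e,w_0(H)]$ and
\begin{align*}
L&=\{r\in K\colon r\notin H\text{, or $N$ commutes with }\lambda_r\},\\
R&=\{r\in J\colon r\notin H\text{, or $N$ commutes with }\rho_r\}.
\end{align*}
If $H\subseteq L$ or $H\subseteq C_s$, then $N=\rho_s$, and if $H\subseteq R$, then $N=\lambda_s$. So (S0) gives
\begin{equation}\label{small}
|L\cap H|\le1,\qquad |R\cap H|\le 1,\qquad H\cap C_s=\{s\}.
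\end{equation}
In particular, the conditions on an $\sys$-factorization $u=a\cdot b\cdot c$ say just that $a\in W_L\cap W^H$, $b\in W_H$ and $c\in W_R\cap{}^HW$.

\begin{lem}\label{LHR}
The triple $\sys=(J,H,N)$ is a system for $w$ if and only if $w\in W_LW_HW_R$. In this case, every $u\le w$ has an $\sys$-factorization.
\end{lem}

\begin{proof}
Both forms of (S1) mean that $w\in W_KW_J$. Given (S1) and \eqref{small}, condition (S2) means that $(w^J)^H\in W_L$ and ${}^H({}^Kw)\in W_R$. Since $s\in J\cap K$, the set $H$ is contained in $K$ or in $J$. By symmetry we assume $H\subseteq K$, so that ${}^H({}^Kw)={}^Kw$.

Let $w=abc$ with $a\in W_L$, $b\in W_H$ and $c\in W_R$. Then $ab\in W_K$ and $c\in W_J$, which gives (S1). Moreover, $(w^J)^H\le(ab)^H\le a$ and ${}^Kw\le c$, which gives (S2).

Conversely, let $\sys$ be a system. By (S1), the element $v=(w^J)^{-1}w({}^Kw)^{-1}$ belongs to $W_J\cap W_K=W_{C_s}$. By \eqref{small} we have $C_s\setminus\{s\}\subseteq R$, so $v\in W_HW_R$. Therefore $w=(w^J)^H(w^J)_H\,v\;{}^Kw$ lies in $W_LW_HW_R$.

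Finally, if $w\in W_LW_HW_R$, then the minimal element of $W_LwW_R$ lies in $W_H$. By Proposition~\ref{double} and the Subword Property, every $u\le w$ is of the form $a\cdot b\cdot c$ with $a\in W_L$, $b\in W_H$ and $c\in W_R$. Moving $a_H$ and ${}_Hc$ into the middle factor gives an $\sys$-factorization.
\end{proof}

\begin{pro}\label{extension}
Let $\sys=(J,H,N)$ be a system for $w$. The set $X=W_LBW_R$ is a lower order ideal containing $w$, and
\[
\wN(abc)=aN(b)c\qquad(a\in W_L,\ b\in B,\ c\in W_R)
\]
is a well-defined special matching of $X$. If $a\cdot b\cdot c$ is an $\sys$-factorization of an element of $[e,w]$, then the lengths add in $aN(b)c$.
\end{pro}

\begin{proof}
We have $w\in X$ by Lemma~\ref{LHR}.

\emph{The map is well defined.} Let $b\in B$, and write $b=a_1\cdot g\cdot c_1$ as in Proposition~\ref{double}. Then $g\in B$, $a_1\in W_{L\cap H}$ and $c_1\in W_{R\cap H}$, so $N(b)=a_1N(g)c_1$. It therefore suffices to show that $aN(g)c$ depends only on $agc$. This amounts to
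\[
N(g)^{-1}aN(g)=g^{-1}ag\qquad\text{for all $a\in W_L\cap gW_Rg^{-1}$,}
\]
which can be checked on generators. So let $rg=gp$ with $r\in L$ and $p\in R$. We must prove that $rN(g)=N(g)p$.

If $r\in H$, then $p\in H$ and $rN(g)=N(rg)=N(gp)=N(g)p$. If $r\notin H$, a comparison of supports gives $p=r$, so $r\in L\cap R\subseteq C_s$. For $h\in\Supp(g)$ we have $hr\le g\cdot r=r\cdot g$, whence $hr=rh$ by the Subword Property. As $N$ exchanges $e$ and $s$, we have $\Supp(N(g))\subseteq\Supp(g)\cup\{s\}$. Thus $r$ commutes with $N(g)$, as required.

It follows that $\wN$ is an involution of $X$ that commutes with left multiplication by $W_L$ and with right multiplication by $W_R$.

\emph{The map is a special matching.} By the last assertion of Lemma~\ref{lifting}, it is enough to prove the following for each $u\in X$: we have $\{u,\wN(u)\}=\{x,y\}$, where $x\lhd y$ and $[e,y]$ is an $\wN$-stable subset of $X$. We use induction on $\ell(u)$.

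Let $u\in B$, let $y$ be the larger of $u$ and $N(u)$, and let $k=\ell(y)$. The elements strictly below $y$ are the $2k-1$ elements of $W_H$ of length less than $k$. An odd number of them are matched with elements of length $k$, and $W_H$ has at most two elements of that length. So only $N(y)$ is matched in this way, and $[e,y]$ is stable.

If $u\notin B$, then $u$ is not minimal in its double coset. By symmetry we may assume $ru<u$ for some $r\in L$. Let $x\lhd y$ be the pair given by the induction hypothesis for $ru$, so that $\{u,\wN(u)\}=\{rx,ry\}$. If $ry<y$, then $x\le ru<u\le y$, so $u=y$ and we are done. Suppose $ry>y$. Then also $rx>x$, because $rx\le y$ would give $ry=\wN(rx)\le y$. Hence $rx\lhd ry$, and $[e,ry]=[e,y]\cup r[e,y]$ is a stable subset of $X$.

\emph{The lengths add.} This is clear if $b$ falls. If $b$ rises, we show by induction on $\ell(a)+\ell(c)$ that $abc$ rises. By symmetry, suppose $a=r\cdot a'$ with $r\in S$. Then $a'\in W^H$, and $a'bc$ rises and is covered by $abc$. Since $a'W_H\ne aW_H$, we have $\wN(a'bc)=a'N(b)c\ne abc$. So $abc$ rises by Lemma~\ref{lifting}(1).
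\end{proof}

The opposite direction needs two lemmas. The first goes back to Dyer \cite{Dye} and Waterhouse \cite{Wat} (see also \cite{dC}, \cite{Del}).

\begin{lem}\label{rigid}
Let $x\ne y$ satisfy $[e,x]\setminus\{x\}=[e,y]\setminus\{y\}$. Then $x$ and $y$ have no common left descent, and they lie in $W_Q$ for some $Q\subseteq S$ with $|Q|=2$.
\end{lem}

\begin{proof}
Neither element is $e$. If $r$ were a common left descent, then $rx<y$ and $ry<x$ would give $x\le y\le x$. Likewise, there is no common right descent. Choose $r\in D_L(x)$ and $r'\in D_L(y)$, and let $Q=\{r,r'\}$. From $rx<y$ and $r'y<x$ we get ${}^Qx\le{}^Qy\le{}^Qx$. A right descent of ${}^Qx={}^Qy$ would be common to $x$ and $y$, so this element is $e$.
\end{proof}

The second lemma refines the fact that commutation of special matchings can be tested on dihedral intervals \cite[Lemma~4.3]{BCM}. The length count behind part (2) also appears in \cite[Section~3]{CM1}.

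\begin{lem}\label{obstruction}
Let $M$ be a special matching of $y$ that does not commute with $\lambda_r$, where $r\in D_L(y)$. Let $v\le y$ have minimal length subject to $M(rv)\ne rM(v)$.
\begin{enumerate}
\item We have $v\lhd rv$, both $v$ and $rv$ rise, and $r\notin D_L(M(rv))$.
\item If $y=d\cdot u$ or $y=u\cdot d$ with $\ell(d)\le2$, then $v\le u$.
\end{enumerate}
\end{lem}

\begin{proof}
The condition $M(rv)\ne rM(v)$ is unchanged when $v$ is replaced by $rv$ or by $M(v)$, so these two elements cover $v$. They are distinct, since otherwise $M(rv)=v=rM(v)$. Put $y_1=M(rv)$, $y_2=rM(v)$ and $E=[e,v]$. Lemma~\ref{lifting}, applied to $M$ and to $\lambda_r$, gives $rv\lhd y_1$, $M(v)\lhd y_2$ and
\begin{align*}
[e,y_1]&=E\cup rE\cup M(E)\cup M(rE),\\
[e,y_2]&=E\cup rE\cup M(E)\cup rM(E).
\end{align*}
Since $M(rv')=rM(v')$ for all $v'<v$, Lemma~\ref{rigid} applies to $y_1$ and $y_2$. As $r\in D_L(y_2)$, we get $r\notin D_L(y_1)$, which proves (1).

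We also get that $r$, $v$ and $y_1$ lie in some $W_Q$ with $|Q|=2$. Thus $ry_1$ is an element of $[e,y]\cap W_Q$ of length $\ell(v)+3$. In the situation of (2), the Subword Property yields an element of $[e,u]\cap W_Q$ of length at least $\ell(v)+1$, and such an element lies above $v$.
\end{proof}

\section{Main results}

In this section we factor an arbitrary special matching and then deduce Theorem~\ref{main}. Let $M$ be a special matching of $w$, and let $s=M(e)$. We call an element \emph{$s$-dihedral} if it lies in $W_H$ for some $H\subseteq S$ with $s\in H$ and $|H|\le2$.

\begin{defi}
A factorization $u=a\cdot b\cdot c$ of an element $u\le w$ is \emph{adapted} (to $M$) if $b$ is $s$-dihedral and
\begin{equation}\label{adapted}
M(a'b'c')=a'M(b')c'\qquad\text{for all $a'\le a$, $b'\le b$, $c'\le c$.}
\end{equation}
\end{defi}

We record three immediate properties.
\begin{itemize}
\item[(A1)] If $u=a\cdot b\cdot c$ is adapted and $r\in D_L(a)$, then $M(rv)=rM(v)$ for all $v\le u$. Indeed, $a'\le a$ implies $ra'\le a$.
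\item[(A2)] If $r\in D_L(u)$, if $M(rv)=rM(v)$ for all $v\le u$, and if $ru=a\cdot b\cdot c$ is adapted, then $u=(ra)\cdot b\cdot c$ is adapted. Indeed, $[e,ra]=[e,a]\cup r[e,a]$.
\item[(A3)] If $u$ rises and $u=a\cdot b\cdot c$ is adapted, then $M(u)=a\cdot M(b)\cdot c$ is adapted. Indeed, comparing lengths in $M(u)=aM(b)c$ shows that $b$ rises and that the lengths add. By Lemma~\ref{lifting}, $M(b)$ is $s$-dihedral and $[e,M(b)]=[e,b]\cup M([e,b])$. Finally, \eqref{adapted} holds for $M(b')$ whenever it holds for $b'$, because $M$ is an involution.
\end{itemize}

\begin{thm}\label{key}
Every element of $[e,w]$ has an adapted factorization.
\end{thm}

\begin{proof}
We use induction on length. By (A3), it is enough to treat a rising element $x$, and we may assume the result for all shorter elements and for all falling elements of length $\ell(x)$. Let $y=M(x)$. By Lemma~\ref{lifting}(2), $M$ restricts to a special matching of $y$, and every rising element of $[e,y]$ lies in $[e,x]$. If $y$ is $s$-dihedral, then $x=e\cdot x\cdot e$ is adapted. So we assume that it is not. Since $s\le y$, this implies $\ell(y)\ge3$.

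Call a common left descent $r$ of $x$ and $y$ \emph{good} if $M$ commutes with $\lambda_r$ on $[e,y]$, and define good right descents symmetrically. By (A2) and its mirror image, it suffices to find a good descent on either side.

Up to symmetry, one of the following occurs.
\begin{itemize}
\item[(I)] We have $x=qy$ for some $q\in S$. Choose $r\in D_L(x)$, and put $u=rx$ and $d=qr$.
\item[(II)] We have $x\ne qy$ and $x\ne yq$ for all $q\in S$. By the Lifting Property, $D_R(y)\subseteq D_R(x)$. Choose $r\in D_L(y)$, and put $u=ry$ and $d=r$. Since $u\not\le x$, the element $u$ falls.
\end{itemize}
In both situations $u\ne e$, and
\[
y=d\cdot u,\qquad \ell(d)\le2,\qquad r\cdot u\in\{x,y\},\qquad D_R(u)\subseteq D_R(x)\cap D_R(y).
\]
By induction there is an adapted factorization $u=a\cdot b\cdot c$, with $b\in W_H$, $s\in H$ and $|H|\le2$. If $c\ne e$, then every right descent of $c$ is good, by the mirror images of (A1) and Lemma~\ref{obstruction}(2). So we assume $c=e$.

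We may further assume that $a\in W^H$ and $b\ne e$. Indeed, if $b=e$, we are free to choose $H$ so that it contains a right descent of $u$. In any case, the factorization $u=a^H\cdot(a_Hb)\cdot e$ is again adapted, because
\[
M(a'hb')=a'hM(b')=a'M(hb')\qquad\text{for $a'\le a^H$, $h\le a_H$, $b'\le b$.}
\]

For $b'\le b$ we have $M(b')\in W_H$ by Lemma~\ref{lifting}(3), so $M(ab')=a\cdot M(b')$. Thus $ab'$ rises if and only if $b'$ does. In particular, $a$ rises. Let $z=y^H=(da)^H$. Since $a=u^H\le z\le da$, there are three cases.

\smallskip
\emph{Case 1: $z=a$.} Here $a\ne e$, because $y\notin W_H$. From $a\le x\le y$ we get $x^H=a$. A left descent of $a$ is therefore a left descent of $x$ and $y$, and it is good by (A1) and Lemma~\ref{obstruction}(2).

\smallskip
\emph{Case 2: $\ell(z)=\ell(a)+1$.} We have $a\lhd z\ne as=M(a)$, so $z$ rises by Lemma~\ref{lifting}(1). Hence $z\le x$ and $x^H=z$. Since $rab\in\{x,y\}$, it follows that $z=(ra)^H$, and so $z=r\cdot a$. Thus $r$ is a left descent of $x$ and $y$. We show that it is good.

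Suppose not, and let $v$ be as in Lemma~\ref{obstruction}. As $v$ rises, $v\le x\le ru$. As $r\notin D_L(v)$, this gives $v\le u=ab$. Choose $b'\le b$ of minimal length such that $v\le ab'$. By the Subword Property and minimality, $v=a'\cdot b'$ for some $a'\le a$. Since $v$ rises and $M(v)=a'M(b')$, the element $b'$ rises.

Now $ab'$ rises and $ab'\lhd zb'\ne aM(b')$, so $zb'$ rises and $M(ab')\lhd M(zb')$ by Lemma~\ref{lifting}(1). From $z\le M(zb')\le y$ we get $M(zb')\in zW_H$. Hence $r$ is a left descent of $M(zb')$, whereas it is not a left descent of $M(ab')\in aW_H$. By the Lifting Property,
\[
M(zb')=r\cdot M(ab').
\]

We have $rv\le zb'$, so $M(rv)\le M(zb')$ by Lemma~\ref{lifting}(2). Since $r\notin D_L(M(rv))$, it follows that $M(rv)\le M(ab')$. Since $rv$ rises, Lemma~\ref{lifting}(2) now gives $rv\le ab'$. Write $rv=a''\cdot b''$ with $a''\le a$ and $b''\le b'$. Then $v\le ab''$, so $b''=b'$ by minimality, and $ra'=a''\le a$. By \eqref{adapted}, $M(rv)=ra'M(b')=rM(v)$, a contradiction.

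\smallskip
\emph{Case 3: $\ell(z)=\ell(a)+2$.} We are then in situation (I), with $z=da$ and $y=z\cdot b$. Since $x^H=(ra)^H$ is shorter than $z$, no element of $zW_H$ lies in $[e,x]$. So all elements of $zW_H\cap[e,y]$ fall. We show that any $p\in D_R(b)$ is good.

Suppose not, and let $v$ be given by the mirror image of Lemma~\ref{obstruction}. By part (2) of that lemma, $v=a'\cdot b'$ with $a'\le a$ and $b'\le b$. As $b'p\le b$, we have $M(vp)=a'M(b'p)$ and $M(v)p=a'M(b')p$. The minimality of $v$ therefore forces $a'=e$, so $v\lhd vp\le b$.

The element $zvp$ falls and lies above $avp$, so $aM(vp)=M(avp)\le zvp$ by Lemma~\ref{lifting}(2). Now $p$ is a right descent of $zvp$. It is not a right descent of $M(vp)\in W_H$, hence not of $aM(vp)$. Thus $aM(vp)\le zv$. Since $vp$ rises, both sides have length $\ell(a)+\ell(v)+2$, so they are equal. This is impossible, because $aW_H\ne zW_H$.
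\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemma~\ref{LHR} and Proposition~\ref{extension} prove (1), and show that $M_\sys$ is the restriction of $\wN$ to $[e,w]$. Part (4) follows from the definition of $\wN$, and part (3) from Lemma~\ref{lifting}(2).

We now prove (2), with a system in $SM_w$. Let $M$ be a special matching of $w$, and put
\[
s=M(e),\qquad J=C_s\cup\{r\in\Supp(w)\colon M(r)=sr\},\qquad K=(S\setminus J)\cup C_s.
\]
For $r\in\Supp(w)$ we have $M(r)\in\{rs,sr\}$, by Lemma~\ref{lifting}(1) if $r\ne s$. So $r\in J$ if and only if $M(r)=sr$, and $r\in K$ if and only if $M(r)=rs$. By Theorem~\ref{key}, there is an adapted factorization $w=a\cdot b\cdot c$, with $b\in W_H$, $s\in H$ and $|H|\le2$. Equation \eqref{adapted} shows that $a\in W_K$ and $c\in W_J$. By Lemma~\ref{lifting}(3), $M$ restricts to a matching $N$ of $B=[e,w_0(H)]$.

Suppose first that $N$ is a multiplication matching, say $N=\rho_s$, the other case being symmetric. Then $ab\in W_K$, and \eqref{adapted} reads $M(a'b'c')=a'b'sc'$. Let $\sys=(J,\{s\},N_0)$, where $N_0$ exchanges $e$ and $s$. For this triple $L=K$ and $R=J$. So $\sys$ is a system by Lemma~\ref{LHR}, and $M=M_\sys$ by Proposition~\ref{extension}.

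Suppose next that $N$ is not a multiplication matching. Then $H=\{s,t\}$ with $st\ne ts$, and $\sys=(J,H,N)$ satisfies (S0). The elements of $B$ are the products $a'b'c'$ as in \eqref{adapted} with $a',c'\in W_H$. We claim that $|\Supp_H(a)|\le1$. Otherwise $M(hb')=hM(b')$ for all $h\in H$ and $b'\le b$. This gives $M(b')=b's$ for all $b'\le b$, and also $M(t)=ts$, so that $t\not\le c$. On $B$ we then have $c'\in\{e,s\}$ and $N(a'b'c')=a'b'sc'=a'b'c's$, contrary to $N\ne\rho_s$.

Hence, if $\alpha\in\Supp_H(a)$, the factor $a'$ ranges over $\{e,\alpha\}$. So $B$ is stable under left multiplication by $\alpha$, and $N$ commutes with $\lambda_\alpha$ by \eqref{adapted}. This proves $a\in W_L$, and symmetrically $c\in W_R$. Thus $\sys$ is a system by Lemma~\ref{LHR}, and $M=M_\sys$ by \eqref{adapted} and Proposition~\ref{extension}. In both cases $\sys\in SM_w$ by the choice of $J$. Together with (3), this proves (2) and the first assertion of (5).

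It remains to prove the second assertion of (5). The data $H$, $N$ and $J\cap\Supp(w)$ determine the $\sys$-factorizations of the elements of $[e,w]$, and hence $M_\sys$. Conversely, let $\sys\in SM_w$. The matching $M_\sys$ determines $s=M_\sys(e)$ and, by \eqref{normal}, the set $J\cap\Supp(w)$. Let $r\in S\setminus H$, and let $u=a\cdot b\cdot c$ be an $\sys$-factorization of some $u\le w_0(\{s,r\})$. Then $b\in\{e,s\}$, so $M_\sys(u)=absc$. If $r\in K$, then $c\in W_{J\cap K}=W_{C_s}$ and $M_\sys(u)=us$. If $r\in J$, then symmetrically $M_\sys(u)=su$. In view of (S0), the set $H\setminus\{s\}$ therefore consists of the generators $r$ for which $M_\sys$ is not a multiplication matching on $[e,w_0(\{s,r\})]$. So $M_\sys$ determines $H$, and $N$ is its restriction to $[e,w_0(H)]$.
\end{proof}

\begin{rem}
Suppose that $w$ is not $s$-dihedral. For $y=w$, the proof of Theorem~\ref{key} produces a multiplication matching of $w$ that commutes with $M$ and differs from $M$ at $w$. This is the only consequence of the classification needed in the proof of combinatorial invariance for lower intervals given in \cite[Section~6]{CM2}, so that proof can be carried out without systems.
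\end{rem}

\end{document}
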